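# Growth of Sobolev norms for large solutions of the energy-critical NLS on tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the defocusing quintic NLS on rectangular 3-tori and the defocusing cubic NLS on rectangular 4-tori. If one ratio of squared side lengths is Diophantine, we prove that the $H^s$ norm of every $H^s$ solution, $s>1$, grows at most polynomially. No smallness of the energy is assumed, which answers a question of Y. Deng. On every rectangular torus, including the square one, we improve the known exponential bound to $\exp(C|t|^\theta)$ for every $\theta>4/(d+4)$.

## 1. Introduction

Let $d\in\{3,4\}$, $p=4/(d-2)$, $n=p+2$, and $\mathbb T=\prod_{j=1}^d\mathbb R/\lambda_j\mathbb Z$ with normalized measure. We study

$$
i\partial_tu+\Delta u=F(u):=|u|^pu,\qquad u(0)=u_0\in H^s(\mathbb T),\quad s>1. \tag{1.1}
$$

The energy $E(u)=\int\frac12|\nabla u|^2+\frac1n|u|^n$ is conserved and critical for the scaling.

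**Previous results.** Global well-posedness is due to Herr–Tataru–Tzvetkov [9] for small data on the cube, and to Ionescu–Pausader [10], Strunk [14] and Yue [15] for large data. Iterating these results gives $\|u(t)\|_{H^s}\lesssim e^{C|t|}\|u_0\|_{H^s}$. Bourgain's method for polynomial bounds [2] needs a subcritical nonlinearity. For (1.1) there are two polynomial bounds, both for **small energy** on generic tori.

- For $d=3$, Deng [6] proved the bound $|t|^{300(s-1)}$. He asked whether polynomial growth holds at arbitrary energy, and noted that his argument fails on rational tori [6, Remarks 1.3 and 1.5].
- For $d=4$, Zhu [16] recently proved the bound $|t|^{10^7(s-1)}$. Large energy is again left open [16, Remark 1.5].

To my knowledge, nothing better than the exponential bound was known for large energy on any torus, or for small energy on a rational torus.

**New results.** Say that $\mathbb T$ satisfies $(D_\mu)$, $\mu\ge2$, if, after permuting the sides, $\beta=\lambda_1^2/\lambda_2^2$ obeys $|\beta-B/A|\ge cA^{-\mu}$ for some $c>0$ and all integers $A\geq1$, $B$.

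**Theorem A.** *Assume $(D_\mu)$ and let $\kappa=8\mu+\frac{17}2$. For all $s>1$ and $E_0<\infty$ there is $C$ such that every solution of (1.1) with $E(u_0)\le E_0$ satisfies*

$$
\|u(t)\|_{H^s}\le C\big(\|u_0\|_{H^s}+\langle t\rangle^{\kappa(s-1)}\big),\qquad t\in\mathbb R .
$$

Almost every torus satisfies $(D_\mu)$ for all $\mu>2$, so there one may take $\kappa=25$. This improves the exponents of [6, 16] even for small energy.

**Theorem B.** *Let $\mathbb T$ be any rectangular torus. For all $s>1$, $E_0<\infty$ and $\theta>\frac4{d+4}$ there is $C$ such that every solution with $E(u_0)\le E_0$ satisfies*

$$
\|u(t)\|_{H^s}\le C(1+\|u_0\|_{H^s})\,e^{C|t|^\theta},\qquad t\in\mathbb R .
$$

I do not claim that the exponents are sharp. Whether growth is polynomial on rational tori remains open.

**Method.** We adapt the scheme of Oh and Stefanov [13] for generalized KdV. They remove the resonant part of the nonlinearity by a phase shift, and use nonresonance to show that the solution is a free wave plus a smoother remainder. They then iterate only on a high-frequency tail, with a cutoff depending on the elapsed time, and bound the lower frequencies by the energy.

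At critical regularity one cannot expect smoothing in Sobolev spaces. We show that under $(D_\mu)$ it holds in $L^\infty$, after a free evolution of length about $1/N$ at frequency $N$ (Section 4). The remaining short time window is governed by Euclidean dispersion, and can be absorbed without smallness (Section 5). For Theorem B we control the tail by a moving barrier instead (Section 6). Section 3 turns either tail bound into a growth bound.

## 2. Preliminaries

By time reversal we take $t\geq0$. Constants may depend on $\lambda,s,E_0$ and the fixed exponents, but never on time or on $\|u_0\|_{H^s}$. The letters $I,J$ denote intervals of length at most $4$, and $I_m=[m,m+1]$. We write $f^+=f$ and $f^-=\bar f$.

Let $\phi$ be smooth, radial and nonincreasing, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put $S_K=\phi(D/K)$. For dyadic $N\ge1$ let $P_1=S_1$, $P_N=S_N-S_{N/2}$, $u_N=P_Nu$, $u_{\le N}=S_Nu$ and $u_{<N}=u_{\le N}-u_N$. Set

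$$
\sigma(a,b)=\frac d2-\frac2a-\frac db,\quad \sigma(a)=\sigma(a,a),\quad q_0=\frac{2(d+2)}d,\quad r_0=2(p+1).
$$

Thus $\sigma(q_0)=0$ and $\sigma(r_0)=1$.

We use the spaces of [9], with the norms

$$
\|g\|_{V^2(I)}=\sup_I|g|+\sup_{t_0<t_1<\cdots}\Big(\sum_j|g(t_{j+1})-g(t_j)|^2\Big)^{1/2},
$$

$$
\|f\|_{Y^s(I)}^2=\sum_\xi\langle\xi\rangle^{2s}\|e^{it|\xi|^2}\hat f(t,\xi)\|^2_{V^2(I)}.
$$

The space $V^2(I)$ is an algebra containing the Lipschitz functions. Bounded Fourier multipliers are bounded on $Y^s$. If $g$ is extended by zero, then

$$
\|g-g(\cdot-h)\|_{L^2(\mathbb R)}\lesssim|h|^{1/2}\|g\|_{V^2},\qquad \Big|\int_Ige^{it\Omega}dt\Big|\lesssim\langle\Omega\rangle^{-1/2}\|g\|_{V^2}. \tag{2.1}
$$

The first bound follows by summing along progressions of step $h$. The second follows from the first with $h=\pi/\Omega$.

### Known results

**Uniform bound.** The solution is global and

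$$
\|u\|_{Y^1(I)}\lesssim1\quad\text{uniformly in }I. \tag{2.2}
$$

This is what the induction on energy proves in [10, Theorem 6.1 and Proposition 3.3], [14, Theorem 6.1 and Proposition 3.1] and [15, Section 7].

**Strichartz estimates** [4, 11]. If $\hat f(t,\cdot)$ is supported in a fixed cube of side $O(M)$, $M\geq1$, then

$$
\|f\|_{L^a(I;L^b)}\lesssim M^{\sigma(a,b)}\|f\|_{Y^0(I)}\qquad\text{if }a>q_0,\ \sigma(a,b)>0. \tag{2.3}
$$

The case $a=b$ is in [11]. The others follow by Bernstein's inequality or by interpolation with $L^\infty L^2$. By the Littlewood–Paley inequality, $\|u\|_{L^{r_0}(I\times\mathbb T)}\lesssim1$. So $F(u)\in L^2(I\times\mathbb T)$, which justifies the dyadic expansions below.

**Duality** [9, Proposition 2.11]. For $G\in L^1(I;L^2)$ and $t_0\in I$,

$$
\Big\|\int_{t_0}^te^{i(t-t')\Delta}G\,dt'\Big\|_{Y^0(I)}\lesssim\sup_{\|z\|_{Y^0(I)}\le1}\Big|\int_I\!\int G\bar z\Big|. \tag{2.4}
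$$

### A weak critical norm

Fix a small $\varepsilon\in(0,1/100)$, to be chosen depending on $\mu$ or $\theta$. Define $r,\rho,q,\tilde q$ by

$$
\sigma(r)=1-(p+1)\varepsilon,\quad \sigma(r,\rho)=1+\varepsilon,\quad \frac2q+\frac pr=1,\quad\frac2{\tilde q}+\frac1r+\frac{p-1}\rho=1 .
$$

Then $q_0<q<r<r_0<\rho$ and $\sigma(q,\tilde q)=\varepsilon$. As $\varepsilon\to0$ we have $q\to q_0$ and $r\to r_0$. Put

$$
\zeta_N(I)=N^{1-\sigma(r)}\|u_N\|_{L^r(I\times\mathbb T)},\qquad Z(I)=\Big(\sum_N\zeta_N(I)^2\Big)^{1/2}\lesssim1 .
$$

By Minkowski's inequality, $\sum_iZ(J_i)^r\le Z(I)^r$ for disjoint $J_i\subset I$. Hence:

$$
\text{for }0<\eta\le 1,\ I\text{ splits into }O(\eta^{-r})\text{ intervals }J\text{ with }Z(J)\le\eta. \tag{2.5}
$$

Finally let $(e_4,e_5,e_6)=(\frac14,\frac14,\frac12-\varepsilon)$ if $d=3$, and $e_4=1-\varepsilon$ if $d=4$. In both cases $\sum e_j=1-\varepsilon$ and $e_n=\frac{d-2}2-\varepsilon$.

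**Lemma 2.1.** *Let $N_3\ge\dots\ge N_n$, and let $f_j$ have frequencies $|\xi|\le2N_j$ for $j\ge3$. Put*

$$
\mathcal P=\|f_1\|_{Y^0}\|f_2\|_{Y^0}\prod_{j\ge3}N_j\|f_j\|_{Y^0}.
$$

*Then $|\int_I\int\prod_{j=1}^nf_j^\pm|$ is bounded by a constant times each of*

$$
\text{(a)}\ \ \|f_1\|_{Y^0}\|f_2\|_{Y^0}\prod_{j\ge3}\Big(\frac{N_j}{N_3}\Big)^{\varepsilon}N_j^{1-\sigma(r)}\|f_j\|_{L^r},\qquad\text{(b)}\ \ \mathcal P\prod_{j\ge4}\Big(\frac{N_j}{N_3}\Big)^{e_j}.
$$

*Proof.* As in [9, 11], split $f_1,f_2$ into frequency cubes of side $N_3$. Each cube for $f_1$ interacts with $O(1)$ cubes for $f_2$. By Cauchy–Schwarz it suffices to treat one pair.

For (a), put $f_1,f_2$ in $L^qL^{\tilde q}$, $f_3$ in $L^r_{t,x}$, and the others in $L^rL^\rho$. Apply (2.3) to the first two and Bernstein's inequality to the last $p-1$.

For (b), put $f_1,f_2,f_3$ in $L^a_{t,x}$ with $\sigma(a)=\varepsilon/3$, and the others in $L^{a_j}_{t,x}$ with $\sigma(a_j)=1+e_j$. The values of $\sigma$ sum to $p=nd/2-(d+2)$, which is Hölder's condition. Apply (2.3). ∎

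**Lemma 2.2.** *Let $\omega:[1,\infty)\to(0,\infty)$ be nondecreasing with $\omega(2x)\le A\omega(x)$, and write $\omega u=\omega(\langle D\rangle)u$. Then $\|\omega u\|_{Y^0(I)}\lesssim_A\|\omega u(t_0)\|_{L^2}$ for all $t_0\in I$.*

*Proof.* By truncation we may assume $\omega$ is bounded. For $J\subset I$, expand $\int_J\int F(u)\overline{\omega z}$ into dyadic inputs $N_2\ge\dots\ge N_n$, and apply Lemma 2.1(a) with $f_1=\omega z$.

Fix $N_3=M$. If $N_2\gg M$, only frequencies $\sim N_2$ of $z$ contribute, and we sum in $N_2$ by Cauchy–Schwarz. There are $O(1)$ other values of $N_2$, and for these only frequencies $\lesssim N_2$ of $z$ contribute. Also, since $p\geq2$,

$$
\sum_M\Big(\sum_{N\le M}(N/M)^\varepsilon\zeta_N(J)\Big)^p\lesssim Z(J)^p .
$$

So (2.4) gives $\|\omega u\|_{Y^0(J)}\lesssim_A\|\omega u(t_1)\|_{L^2}+Z(J)^p\|\omega u\|_{Y^0(J)}$ for $t_1\in J$. Iterate over a partition (2.5) with $\eta$ small. ∎

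Given a real symbol $w$ and signs $\iota_j=\pm$ with $\sum\iota_j=0$, let

$$
\Lambda_w(f_1,\dots,f_n)=\sum_j\iota_j\int_I\!\int f_1^{\iota_1}\cdots(w(D)f_j)^{\iota_j}\cdots f_n^{\iota_n}.
$$

Its symbol is $\sum\iota_jw(\xi_j)$ on $\sum\iota_j\xi_j=0$, and

$$
\int_I\operatorname{Im}\int\overline{w(D)f}\,F(f)=\frac in\Lambda_w(f,\dots,f). \tag{2.6}
$$

A *block* is a term in which each $f_j$ has the frequency support of $P_{N_j}$. We relabel so that $N_1\ge\dots\ge N_n$. A block vanishes unless $N_1\sim N_2$.

**Lemma 2.3.** *Suppose $w(0)=0$, and $|w|\le B$, $|\nabla w|\le B/H$ on $|\xi|\le2N_1$, where $0<H\le2N_1$. Then a block satisfies*

$$
|\Lambda_w|\lesssim B\,\mathcal P\Big(\frac{N_3}H\Big)^{2/r}\prod_{j\ge4}\Big(\frac{N_j}{N_3}\Big)^\varepsilon .
$$

*Proof.* If $N_3\gtrsim H$, use Lemma 2.1(a) and (2.3). So let $N_3\ll H$.

Suppose $\iota_1=-\iota_2$. On a pair of interacting cubes, $\xi_1$ and $\xi_2$ lie within $O(N_3)$ of a point $\xi_*$ with $|\xi_*|\le 2N_1$. The symbol is a signed sum of $w(\xi_1)-w(\xi_*)$, $w(\xi_2)-w(\xi_*)$ and the $w(\xi_j)$, $j\ge3$. Each is a multiplier of size $O(BN_3/H)$ acting on a single factor. So Lemma 2.1(a) and (2.3) suffice.

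Suppose $\iota_1=\iota_2$. Absorb $w$ into the factors at the cost of $B$. Now $\Omega=\sum\iota_j|\xi_j|^2$ satisfies $|\Omega|\ge N_1^2/8$. Extend the $f_j$ by zero and put $f^h(t)=e^{ih\Delta}f(t-h)$. Replacing every $f_j$ by $f_j^h$ in $\iint\prod f_j^{\iota_j}$ inserts the symbol $e^{-ih\Omega}$. Take a Schwartz function $\psi$ with $\int\psi=1$ and $\hat\psi$ supported in $(-\frac18,\frac18)$. Then

$$
\iint\prod f_j^{\iota_j}=\int\psi(h)\iint\Big[\prod f_j^{\iota_j}-\prod\big(f_j^{h/N_1^2}\big)^{\iota_j}\Big]\,dx\,dt\,dh .
$$

Telescope the bracket. For $f$ supported in a frequency cube of side $O(M)$ and $a,b\ge2$, (2.1), interpolation with $L^\infty L^2$, and Bernstein's inequality give

$$
\|f-f^h\|_{L^aL^b}\lesssim(|h|M^2)^{1/a}M^{\sigma(a,b)}\|f\|_{Y^0}.
$$

The functions $f^h$ obey (2.3) as well. So the proof of Lemma 2.1(a) applies to each telescoped term, with the extra factor $\langle h\rangle(N_3/N_1)^{2/r}$. ∎

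## 3. From the tail to the growth bound

**Proposition 3.1.** *Let $T\in\mathbb N$ and $L\ge1$, and suppose that*

$$
\sum_{m=0}^{T-1}\sum_{N\ge L}\zeta_N(I_m)^2\le A. \tag{3.1}
$$

*Then $\sup_{[0,T]}\|u\|_{H^s}\lesssim_A\|u_0\|_{H^s}+(LT^{p+9/4})^{s-1}$.*

*Proof.* Let $L_1=LT^{5/4}$, $K=L_1T^{p+1}$, $w=|\xi|^{2s}(1-\phi(\xi/K))$, and

$$
y(t)=\langle w(D)u(t),u(t)\rangle+K^{2(s-1)} .
$$

The energy bound gives $\|u(t)\|_{H^s}^2\lesssim y(t)$. By (2.6), for $t\in I_m$ we have $|y(t)-y(m)|\lesssim|\Lambda_w(u,\dots,u)|$, with time interval $[m,t]$. To justify this, use $w\phi(\cdot/R)$, for which the estimates below are uniform, and let $R\to\infty$.

Only blocks with $N_1\sim N_2\gtrsim K$ contribute. By Lemma 2.2,

$$
\sum_{N_1\sim N_2}N_1^{2s}\|u_{N_1}\|_{Y^0(I_m)}\|u_{N_2}\|_{Y^0(I_m)}\lesssim y(m).
$$

We sum over the other frequencies in three regions.

1. If $N_3\le L_1$, Lemma 2.3 with $B\sim N_1^{2s}$ and $H=N_1$ gives the factor $(L_1/K)^{2/r}\le1/T$.
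2. If $N_3>L_1$ and $N_4<L$, Lemma 2.1(b) gives the factor $(L/L_1)^{1-\varepsilon}\le1/T$.
3. If $N_3>L_1$ and $N_4\ge L$, use Lemma 2.1(a) and $\|w(D)u_N\|_{L^r}\lesssim N^{2s}\|u_N\|_{L^r}$. This gives the factor
$$\sum_{N_3\ge N_4\ge L}(N_4/N_3)^\varepsilon\zeta_{N_3}(I_m)\zeta_{N_4}(I_m)\lesssim\sum_{N\ge L}\zeta_N(I_m)^2.$$

Thus $y(t)\le y(m)\big(1+C/T+C\sum_{N\ge L}\zeta_N(I_m)^2\big)$. Taking the product over $m$ gives $y(t)\lesssim_Ay(0)$ on $[0,T]$. ∎

## 4. Nonlinear smoothing on Diophantine tori

In Sections 4 and 5 we assume $(D_\mu)$.

### The kernel

Write $\xi_j=2\pi\ell_j/\lambda_j$ with $\ell_j\in\mathbb Z$, and $\beta_j=2\pi/\lambda_j^2$. Thus $\beta=\beta_2/\beta_1$. Let $\varphi$ be a one-dimensional version of $\phi$. Choose a dyadic $N'\sim N$ so that the multiplier $\Pi_N$ with symbol $\prod_j\varphi(\ell_j/N')$ satisfies $\Pi_NP_N=P_N$. The kernel $\mathcal K_N(t)$ of $e^{it\Delta}\Pi_N$ is a product of $d$ Weyl sums.

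Weyl's bound [1, Lemma 3.18] states that

$$
\Big|\sum_\ell\varphi(\ell/N')e^{2\pi i(\ell x-\beta_jt\ell^2)}\Big|\lesssim\frac N{\sqrt k+N|k\beta_jt-a|^{1/2}}
$$

whenever $(a,k)=1$, $1\le k<N'$ and $|k\beta_jt-a|\le1/N'$. Such a pair always exists by Dirichlet's lemma.

Let $h_j(t)$ be the maximum of $1$ and $N^{-1/2}$ times the supremum in $x$ of the left side. Then $\|\mathcal K_N(t)\|_\infty\lesssim N^{d/2}\prod h_j(t)$ and $h_j\lesssim N^{1/2}$. For each $t\ge0$ there are integers $a_j\ge0$, $k_j\ge1$ with

$$
k_j\lesssim N/h_j^2,\qquad|k_j\beta_jt-a_j|\lesssim1/(Nh_j^2). \tag{4.1}
$$

Fix $\tau_N=c/N\le 1$ with $\beta_j\tau_N\le1/N'$ for all $j$. Taking $a=0$ and $k=1$ gives

$$
\|\mathcal K_N(t)\|_\infty\lesssim\min(N^2,1/t)^{d/2},\qquad0<t\le\tau_N. \tag{4.2}
$$

The next lemma is in the spirit of Deng–Germain–Guth [7].

**Lemma 4.1.** *Let $2/b=d/2-1/\mu$, $T\ge1$ and $\eta>0$. Then*

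$$
\|\mathcal K_N\|_{L^\infty([\tau_N,2T]\times\mathbb T)}\lesssim T^{1/2}N^{d-1/\mu}, \tag{4.3}
$$

$$
\|\mathcal K_N\|_{L^b([\tau_N,2T];L^\infty)}\lesssim_\eta T^{1/b}N^{d/2+\eta}\quad\text{if }T\le N. \tag{4.4}
$$

*Proof.* On $[\tau_N,C/N]$, (4.1) forces $h_j\lesssim1$, whether $a_j=0$ or $a_j\ge1$. So consider $C/N\le t\le2T$ with $C$ large. Then $1\le a_j\lesssim Tk_j$.

Suppose $h_j(t)\sim H_j$ for $j=1,2$, and put $H=H_1H_2$, $A=a_1k_2$, $B=a_2k_1$. By (4.1),

$$
|\beta A-B|\le\beta k_2|a_1-k_1\beta_1t|+k_1|k_2\beta_2t-a_2|\lesssim H^{-2}.
$$

By $(D_\mu)$, the integers $A$ with $\operatorname{dist}(\beta A,\mathbb Z)\lesssim H^{-2}$ are separated by $\gtrsim H^{2/(\mu-1)}$. One of them is $0$. In particular $H^{2/(\mu-1)}\lesssim A\lesssim TN^2H^{-2}$. Hence $H\lesssim T^{1/2}N^{1-1/\mu}$, which gives (4.3).

Now let $T\le N$ and $k_1\sim Q$. There are $O(TQNH_2^{-2}H^{-2/(\mu-1)})$ possible values of $A$, and $O(1)$ values of $B$ for each. By the divisor bound, each pair $(A,B)$ comes from $O(N^\eta)$ quadruples $(a_1,k_1,a_2,k_2)$. Each quadruple confines $t$ to an interval of length $O(1/(QNH_1^2))$. So these times have measure $O(TN^\eta H^{-b_0})$, where $b_0=2\mu/(\mu-1)$. Summing over dyadic $Q,H_1,H_2$ gives

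$$
\int_{\tau_N}^{2T}(h_1h_2)^{b_0}\,dt\lesssim TN^{2\eta}.
$$

For a single $j$, (4.1) shows that $h_j\sim H_j$ on a set of measure

$$
\lesssim\sum_{k\lesssim N/H_j^2}\frac{Tk}{kNH_j^2}\lesssim TH_j^{-4}.
$$

So $\int_{\tau_N}^{2T}h_j^4\lesssim TN^\eta$. Since $1/b=1/b_0+(d-2)/4$, Hölder's inequality gives (4.4). ∎

### The smoothing estimate

Remove the resonant phase by setting

$$
\Theta(t)=\frac n2\int|u(t)|^p\,dx,\qquad v(t)=e^{i\int_0^t\Theta}u(t).
$$

Then $|\Theta|\lesssim1$, the function $v$ satisfies (2.2), and $i\partial_tv+\Delta v=F(v)-\Theta v$.

Expand $F(v)$ dyadically, and let $F_M$ collect the terms whose second largest input frequency is $M$, breaking ties by position. Then $F_M$ is a sum of $O(1)$ products. Up to conjugation, each has one factor $v_{\ge M}$ or $v_{>M}$, one factor $v_M$, and $p-1$ factors $v_{\le M}$ or $v_{<M}$. If $M\ll N$, only frequencies $\gtrsim N$ of the first factor contribute to $P_NF_M$. Placing that factor in $L^2$ gives, for $l\ge2$ and $1/l_1=1/2+1/l$,

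$$
\|P_NF_M(t)\|_{L^{l_1}}\lesssim\frac{\|U_M(t)\|_{L^l}}{\max(N,M)},\qquad U_M=|u_M|(|u_{\le M}|+|u_{<M}|)^{p-1}. \tag{4.5}
$$

**Proposition 4.2.** *Let $0<\delta<1/(4\mu+2)$. For $T\ge1$ and $0\le t\le T$,*

$$
\big\|e^{i\tau_N\Delta}P_N\big(v(t)-e^{it\Delta}u_0\big)\big\|_{L^\infty}\lesssim TN^{\frac{d-2}2-\delta}.
$$

*Proof.* Bernstein's inequality gives the bound $N^{(d-2)/2}$. So we may assume that $T\le N$ and that $N$ is large. We must estimate

$$
\int_0^te^{i(t+\tau_N-t')\Delta}P_N(F(v)-\Theta v)\,dt'.
$$

Take a dyadic $R\sim N^{\mu/(4\mu+2)}$. Set

$$
\Theta_R=\frac n2\int|v_{\le R}|^p,\qquad W=\frac n2|v_{\le R}|^p-\Theta_R,\qquad W'=(\partial_{\bar z}F)(v_{\le R}).
$$

Since $\partial_zF=\frac n2|z|^p$ and $R\ll N$,

$$
P_N(F(v)-\Theta v)=\sum_{M>R}P_NF_M+(\Theta_R-\Theta)v_N+P_N(Wv+W'\bar v).
$$

*First term.* Bernstein's inequality gives $\|U_M\|_{L^\infty L^2}\lesssim M^{2-d/2}$. On a unit interval,

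$$
\|U_M\|_{L^2_{t,x}}\lesssim\|u_M\|_{L^{r_0/2}}\|u\|_{L^{r_0}}^{p-1}\lesssim M^{1-d/2+\eta}.
$$

For $d=4$ we apply (2.3) here with an exponent slightly above $r_0/2=3$. Since $b'\ge2$, interpolation and summation over unit intervals give

$$
\|U_M\|_{L^{b'}([0,T];L^2)}\lesssim T^{1/b'}M^{-1/\mu+\eta}.
$$

By (4.4), and (4.5) with $l=2$, the first term contributes $\lesssim TN^{(d-2)/2+\eta}R^{-1/\mu+\eta}$.

*Second term.* We have $|\Theta_R-\Theta|\lesssim\|v-v_{\le R}\|_{L^2}\|v\|_{L^{2(p-1)}}^{p-1}\lesssim R^{-1}$. So this term contributes $\lesssim TN^{(d-2)/2}R^{-1}$.

*Third term.* On each interval $I\subset[0,t]$ of length at most $1$, we bound the $\ell^1$ norm of the Fourier coefficients. Write $\hat v(t',\xi)=e^{-it'|\xi|^2}z_\xi(t')$. Fix the frequencies $\xi_1,\dots,\xi_p$ of the factors of $W$. Their signed sum $\xi'$ is nonzero, because $W$ has mean zero. Up to bounded factors, the coefficient at $|\xi|\sim N$ is

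$$
\int_Ie^{it'\Omega}z_{\xi-\xi'}\prod_jz_{\xi_j}^\pm\,dt',\qquad\Omega=2\xi\cdot\xi'+(\text{terms independent of }\xi).
$$

Summing first along a coordinate in which $\xi'$ is nonzero gives $\sum_{|\xi|\le2N}\langle\Omega\rangle^{-1}\lesssim N^{d-1}\log N$. For $W'\bar v$ we have $|\Omega|\gtrsim N^2$, so the same bound holds.

By (2.1), (2.2) and Cauchy–Schwarz, the sum over $\xi$ is

$$
\lesssim N^{-1}(N^{d-1}\log N)^{1/2}\prod_j\|z_{\xi_j}\|_{V^2}.
$$

Also $\sum_{|\xi_j|\le2R}\|z_{\xi_j}\|_{V^2}\lesssim R^{(d-2)/2}$, and $p(d-2)/2=2$. So the third term contributes $\lesssim TN^{(d-2)/2}R^2N^{-1/2+\eta}$.

Finally $R^{-1/\mu}\sim R^2N^{-1/2}\sim N^{-1/(4\mu+2)}$. Take $\eta$ small. ∎

## 5. Proof of Theorem A

**Proposition 5.1.** *Let $\kappa_0>(4\mu+2)(1+d/4)$ and let $\varepsilon$ be small enough. Then (3.1) holds with $L=T^{\kappa_0}$ and with $A$ independent of $T$.*

Theorem A follows from this and Proposition 3.1. Indeed, $(4\mu+2)(1+d/4)+p+\frac94$ equals $7\mu+\frac{39}4$ for $d=3$ and $8\mu+\frac{33}4$ for $d=4$. Both are less than $\kappa$.

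*Proof.* Let $\nu=1-q/r$, which tends to $2/d$ as $\varepsilon\to0$. Choose $\varepsilon$ and $\delta<1/(4\mu+2)$ so that $\kappa_0\delta\ge1+1/(2\nu)$. Put $\chi_N=\min(1,N/L)^{1/4}$. Since $\nu\delta<1/4$,

$$
T\sum_N\chi_N^2(TN^{-\delta})^{2\nu}\lesssim T(TL^{-\delta})^{2\nu}\le1. \tag{5.1}
$$

For a family $f=(f_N)$ of space-time functions, set

$$
[f]_J^2=\sum_N\chi_N^2N^{2-2\sigma(r)}\|f_N\|_{L^r(J\times\mathbb T)}^2,\qquad X(J)=[(v_N)]_J=\|\chi_N\zeta_N(J)\|_{\ell^2}.
$$

It suffices to prove $\sum_{m<T}X(I_m)^2\lesssim1$. For $t\ge\tau_N$, Duhamel's formula gives

$$
v_N(t)=v_N^{\rm lin}(t)+v_N^{\rm rem}(t)-i\int_{t-\tau_N}^te^{i(t-t')\Delta}P_NF(v)\,dt', \tag{5.2}
$$

where $v_N^{\rm lin}=e^{it\Delta}P_Nu_0$ and

$$
v_N^{\rm rem}(t)=e^{i\tau_N\Delta}(v_N-v_N^{\rm lin})(t-\tau_N)+i\int_{t-\tau_N}^t\Theta(t')e^{i(t-t')\Delta}v_N(t')\,dt'.
$$

Set $v_N^{\rm rem}=0$ for $t<\tau_N$. Separating the recent from the distant past in this way is familiar from Euclidean scattering theory; see for example [3].

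**Step 1: the free wave.** We use a $TT^*$ argument, as Zhu does for generic 4-tori in [16]. Let $\mathcal T_mf$ be the restriction of $N^{-\sigma(r)}e^{it\Delta}\Pi_N^{1/2}f$ to $I_m$, for $0\le m\le T$. By (2.3), $\mathcal T_m\mathcal T_{m'}^*:L^{r'}\to L^r$ has norm $O(1)$.

If $|m-m'|\ge2$, interpolate the $L^{q'}\to L^q$ bound from (2.3) with the $L^1\to L^\infty$ bound from (4.3). The norm is then

$$
\lesssim(T^{1/2}N^{-1/\mu})^\nu\le(TN^{-\delta})^{2\nu}.
$$

Schur's test gives $\sum_m\|\mathcal T_mf\|_{L^r}^2\lesssim(1+T(TN^{-\delta})^{2\nu})\|f\|_{L^2}^2$. Taking $f=NP_Nu_0$ and using (5.1), we obtain $\sum_{m\le T}[v^{\rm lin}]_{I_m}^2\lesssim1$.

**Step 2: the remainder.** The first term of $v_N^{\rm rem}$ is bounded in $Y^1(I_m)$, so its $L^q$ norm is $O(N^{\sigma(q)-1})$. Interpolate this with Proposition 4.2. The second term has $L^r$ norm $O(\tau_NN^{\sigma(r)-1})$, by Minkowski's inequality in $t-t'$ and (2.3). Thus

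$$
N^{1-\sigma(r)}\|v_N^{\rm rem}\|_{L^r(I_m\times\mathbb T)}\lesssim(TN^{-\delta})^\nu,
$$

and (5.1) gives $\sum_{m\le T}[v^{\rm rem}]_{I_m}^2\lesssim1$.

**Step 3: the recent past.** Let $D_N^J(t)=\int_{J\cap[t-\tau_N,t]}e^{i(t-t')\Delta}P_NF(v)\,dt'$. We claim that

$$
[D^J]_{\mathbb R}\le C_0Z(J)^{c_0}X(J),\qquad c_0=(p-1)r/100. \tag{5.3}
$$

It is essential that this bound is linear in $X(J)$. Define

$$
\frac1l=\frac12-\frac1r,\qquad\frac1k=\frac1r+\frac{p-1}{100},\qquad\frac{p-1}{\rho_1}=\frac12-\frac2r,\qquad g=2-\frac2k-\frac dl .
$$

As $\varepsilon\to0$, $g$ tends to $\frac35-\frac3{50}$ for $d=3$ and to $\frac13-\frac1{50}$ for $d=4$. So we may assume $\frac14<g<1$ and $d/l>1$. Also $\rho_1\ge r_0$, so $\sigma(100,\rho_1)>1$.

Interpolation in time and Bernstein's inequality give

$$
\|u_N\|_{L^{100}(J;L^{\rho_1})}\lesssim N^{\sigma(100,\rho_1)-1}Z(J)^{r/100}.
$$

Sum this over $N\le M$ and apply Hölder's inequality with $u_M\in L^r_{t,x}$. We get

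$$
\|U_M\|_{L^k(J;L^l)}\lesssim M^gZ(J)^{c_0}\zeta_M(J).
$$

By (4.2), $\|e^{it\Delta}\Pi_N\|_{L^{r'}\to L^r}\lesssim\min(N^2,1/t)^{d/l}$ for $0<t\le\tau_N$. Young's inequality in time yields

$$
\|D_N^J\|_{L^r}\lesssim N^{2d/l-2-2/r+2/k}\|P_NF(v)\|_{L^k(J;L^{r'})}.
$$

Inserting (4.5) with $l_1=r'$, we find

$$
N^{1-\sigma(r)}\|D_N^J\|_{L^r}\lesssim Z(J)^{c_0}\sum_M\Big(\frac MN\Big)^g\min\Big(1,\frac NM\Big)\zeta_M(J).
$$

Since $\chi_N/\chi_M\le\max(1,N/M)^{1/4}$ and $\frac14<g<1$, Schur's test proves (5.3).

**Step 4: absorption at large energy.** By (2.5) there is an integer $k_0$, independent of $T$, such that every interval of length at most $2$ splits into at most $k_0$ intervals with $C_0Z^{c_0}\le\frac12$. Now choose $\eta\in(0,1)$ with

$$
2^{k_0+1}C_0\eta^{c_0}\le\tfrac12 .
$$

By (2.5) again, each $[m-1,m]$, $1\le m\le T+1$, contains an interval $G_m=[t_m-\tau_*,t_m]$ with $Z(G_m)\le\eta$. Here $\tau_*>0$ is independent of $m$ and $T$. Put $t_0=0$ and $J_m=[t_m,t_{m+1}]$. Then $G_m\subset J_{m-1}$.

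Fix $1\le m\le T$, and split $J_m$ into at most $k_0$ consecutive intervals $J^1,J^2,\dots$ as above. The frequencies with $\tau_N>\tau_*$ are $O(1)$, so they contribute $O(L^{-1/4})$ to $X$. For the other frequencies and $t\in J^i$,

$$
[t-\tau_N,t]\subset G_m\cup J^1\cup\dots\cup J^i.
$$

Let $b_m=[v^{\rm lin}]_{J_m}+[v^{\rm rem}]_{J_m}+CL^{-1/4}$. By (5.2) and (5.3),

$$
X(J^i)\le b_m+C_0\eta^{c_0}X(J_{m-1})+\frac12\sum_{j\le i}X(J^j).
$$

Absorb the term $j=i$ and induct on $i$. This gives

$$
X(J_m)\le2^{k_0+1}\big(b_m+C_0\eta^{c_0}X(J_{m-1})\big)\le2^{k_0+1}b_m+\tfrac12X(J_{m-1}).
$$

By Steps 1 and 2 and $TL^{-1/2}\le1$, we have $\sum b_m^2\lesssim1$. Also $X(J_0)\lesssim1$. Hence $\sum_{m\le T}X(J_m)^2\lesssim1$. Since $I_m\subset J_m\cup J_{m+1}$, the proof is complete. ∎

## 6. Proof of Theorem B

Now $\mathbb T$ is arbitrary. We may assume $\theta<1$. Choose $\varepsilon$ so that

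$$
1/\theta-1<d/4-2\varepsilon. \tag{6.1}
$$

For $K=e^y\ge1$ define the averaged energy tail

$$
\mathcal Q_m(y)=\frac12\int_{I_m}\sum_\xi(|\xi|^2-K^2)\big(1-\phi(\xi/K)^2\big)|\hat u(t,\xi)|^2\,dt .
$$

It is nonnegative, uniformly bounded and $C^1$ in $y$, and it tends to $0$ as $y\to\infty$. Since $\phi$ is nonincreasing,

$$
-\mathcal Q_m'(y)\ge K^2\int_{I_m}\sum_{|\xi|\ge2K}|\hat u(t,\xi)|^2\,dt. \tag{6.2}
$$

Above frequency $2K$, the tail is a combination of kinetic energy and mass. Using both conservation laws, we can bound its change without assuming that the energy above $K$ is small. Mass is used to limit frequency cascades on $\mathbb R^3$ in [5].

### The flux

Let $\omega_K(x)=K\min(x/K,1)^{1+\varepsilon/2}$.

**Lemma 6.1.** *Let $K=e^y\ge10$ and $0<\alpha\le1$. If $\|\omega_Ku(t_0)\|_{L^2}^2\lesssim\alpha$ for some $t_0\in[m,m+2]$, then*

$$
|\mathcal Q_{m+1}(y)-\mathcal Q_m(y)|\lesssim\alpha^{1+d/4-2\varepsilon}+K^{-1/3}.
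$$

*Proof.* All norms are taken on $[m,m+2]$. Let $c_N=N\|u_N\|_{Y^0}$. By (2.2) and Lemma 2.2,

$$
\begin{gathered}
c_N\lesssim\sqrt\alpha\,(K/N)^{\varepsilon/2}\ \ (N\lesssim K),\qquad c_N\lesssim\min(1,\sqrt\alpha N/K)\ \ (N\gtrsim K),\\
\sum_{N\gtrsim K}(K/N)^2c_N^2\lesssim\alpha .
\end{gathered} \tag{6.3}
$$

Write $S=S_K$, and put

$$
w=|\xi|^2\phi(\xi/K)^2+K^2(1-\phi(\xi/K)^2),\qquad\mathcal E(t)=\tfrac12\langle w(D)u,u\rangle+\tfrac1n\|Su\|_{L^n}^n .
$$

By (2.3), $\|u-Su\|_{L^n_{t,x}}\lesssim K^{-2/n}\le K^{-1/3}$. Energy conservation therefore gives

$$
\mathcal Q_j(y)=E(u_0)-\int_{I_j}\mathcal E\,dt+O(K^{-1/3}),\qquad j=m,m+1.
$$

So it suffices to bound the increment of $\mathcal E$ over any $I\subset[m,m+2]$. By (1.1) and (2.6), this increment is

$$
\frac in\Big[\Lambda_w(u,\dots,u)-\Lambda_{|\xi|^2}(Su,\dots,Su)\Big]+\int_I\operatorname{Im}\int\overline{F(Su)}\,\big(SF(u)-F(Su)\big). \tag{6.4}
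$$

Expand the bracket into blocks. If $N_1\le K/2$, its two terms cancel. If $N_n\ge4K$, both vanish, the first because $\sum\iota_jK^2=0$. The second term also vanishes whenever $N_1\ge4K$. In the remaining blocks, both symbols satisfy the hypotheses of Lemma 2.3 with $B\sim K^2$ and $H=K$. Write $x_j=N_j/K$.

*Blocks with $N_3<K$.* By Lemma 2.3 and (6.3), their sum is

$$
\lesssim\alpha\sum_{x_3<1}x_3^{2/r}\big(\sqrt\alpha\,x_3^{-\varepsilon/2}\big)^p\lesssim\alpha^2 .
$$

*Blocks with $N_3\ge K$ and $N_n<4K$.* Apply Lemma 2.1(b), and sum over any indices $3<j<n$ using $c_N\lesssim1$. What remains is

$$
x_1^{-2}c_{N_1}c_{N_2}c_{N_3}c_{N_n}(x_n/x_3)^{e_n}.
$$

By (6.3),

$$
c_{N_1}c_{N_2}\lesssim(\sqrt\alpha x_1)^{2-2\varepsilon},\qquad c_{N_3}\lesssim(\sqrt\alpha x_3)^{e_n},\qquad c_{N_n}\lesssim\sqrt\alpha\,x_n^{-\varepsilon/2}.
$$

So the expression is $\lesssim\alpha^{1+d/4-3\varepsilon/2}x_1^{-2\varepsilon}x_n^{e_n-\varepsilon/2}$. This is summable over $1\le x_3\le x_2\sim x_1$ and $x_n<4$.

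*The last term of (6.4).* Write $u=u^\flat+h$ with $u^\flat=S_{K/10}u$. Then $SF(u^\flat)=F(u^\flat)$ and $Su=u^\flat+Sh$. So each surviving term has $k$ factors $h$ or $Sh$, with $1\le k\le p+1$, and $2p+2-k$ factors $u^\flat$ or $Su$.

Let $\gamma=\frac k{3(2p+2-k)}\in[\frac1{27},\frac13]$, and define $a_1,a_2$ by $\sigma(a_1)=\frac23$ and $\sigma(a_2)=1+\gamma$. Then $k/a_1+(2p+2-k)/a_2=1$. By (2.3) and (6.3),

$$
\|h\|_{L^{a_1}}\lesssim(\sqrt\alpha/K)^{1/3},\qquad\|u^\flat\|_{L^{a_2}}+\|Su\|_{L^{a_2}}\lesssim\sqrt\alpha\,K^\gamma .
$$

The operator $S$ is uniformly bounded on Lebesgue spaces. Hölder's inequality thus bounds the term by a constant times $\alpha^{p+1-k/3}\le\alpha^2$. ∎

### The barrier

We use a touching-point argument, in the spirit of Kiselev–Nazarov–Volberg [12]. Let $T$ be a large integer, and put

$$
a=T^{-\theta},\quad b=\frac1{aT}=a^{1/\theta-1},\quad\delta=\min\Big(\frac\varepsilon2,s-1\Big),\quad y_0=\frac{\log(1+\|u_0\|_{H^s})}{s-1}.
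$$

By Lemma 2.2 there is $C_1$ such that $\mathcal Q_m\le C_1$ for all $m$, and $\mathcal Q_0(y)\le C_1e^{-\delta(y-y_0)}$ for $y\ge y_0$. Define

$$
G(z)=\frac a\delta\log(1+e^{-\delta z}),\qquad y_1=y_0+\frac{C_1+2}a,\qquad g_m(y)=G(y-y_1-bm).
$$

Then $G(z)\ge-az$ for all $z$, and $ae^{-\delta z}\le G(z)\le\frac a\delta e^{-\delta z}$ for $z\ge0$. Moreover

$$
-G'(z)=\frac a{1+e^{\delta z}},\qquad|G'(z-z')|\le e^{\delta z'}|G'(z)|\quad(z'\ge0). \tag{6.5}
$$

**Claim.** *For $T$ large, $\mathcal Q_m\le g_m$ on $[0,\infty)$ for every $m\ge0$.*

For $y\le y_0+1/a$ we have $g_m(y)>C_1$, so the claim holds there for all $m$. For larger $y$ we have $g_0(y)\ge ae^{\delta/a}e^{-\delta(y-y_0)}$. This proves the case $m=0$.

Suppose the claim holds for $m$ but fails for $m+1$. Then $\mathcal Q_{m+1}-g_{m+1}$ attains a positive maximum at some $y_*>y_0+1/a$. Put $K=e^{y_*}$ and

$$
\alpha=-g_{m+1}'(y_*)=-\mathcal Q_{m+1}'(y_*).
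$$

By (6.5), $\frac a2e^{\delta/a}K^{-\delta}\le\alpha\le a$. So $K^{-\delta}\le a\alpha$ for $T$ large. Maximality and (6.5) also give, for $0\le y\le y_*$,

$$
\mathcal Q_{m+1}(y)-\mathcal Q_{m+1}(y_*)\le g_{m+1}(y)-g_{m+1}(y_*)\lesssim\alpha e^{\delta(y_*-y)}. \tag{6.6}
$$

Let $\mathcal M(R)=R^2\int_{I_{m+1}}\sum_{|\xi|\ge R}|\hat u|^2\,dt$. By (6.2) at $y_*$, we have $\mathcal M(2K)\le4\alpha$. For $4\le R\le K$, integrate (6.2) over $R/4\le e^y\le R/2$ and use (6.6). This gives $\mathcal M(R)\lesssim\alpha(K/R)^\delta$. Summing over the shells $R=2^{-j}K$, we obtain

$$
\int_{I_{m+1}}\|\omega_Ku\|_{L^2}^2\,dt\lesssim\alpha+\alpha\sum_{j\ge0}2^{-j(\varepsilon-\delta)}+K^{-\varepsilon}\lesssim\alpha .
$$

Here $K^{-\varepsilon}$ accounts for $|\xi|\le8$. So Lemma 6.1 applies. By (6.1), for $T$ large,

$$
\mathcal Q_{m+1}(y_*)-\mathcal Q_m(y_*)\le C\alpha\big(a^{d/4-2\varepsilon}+a\big)\le\alpha b/2 .
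$$

On the other hand, (6.5) gives $g_{m+1}(y_*)-g_m(y_*)\ge\alpha be^{-\delta b}\ge\alpha b/2$. Hence $\mathcal Q_{m+1}(y_*)\le g_{m+1}(y_*)$, a contradiction. This proves the claim.

### Conclusion

Let $y_2=y_1+1/a+(2/\delta)\log T$ and $L=Te^{y_2}$. For $m\le T$ we have $bm\le1/a$, so the claim gives $\mathcal Q_m(y_2)\lesssim T^{-2}$.

Take $\omega(x)=x\min(x/L,1)$. Use this tail bound for $|\xi|\ge2e^{y_2}$, and the energy bound for the other frequencies. We find $t_0\in I_m$ with $\|\omega u(t_0)\|_{L^2}^2\lesssim T^{-2}$. By Lemma 2.2 and (2.3),

$$
\sum_{N\ge L}\zeta_N(I_m)^2\lesssim T^{-2}.
$$

So (3.1) holds, and Proposition 3.1 gives

$$
\sup_{[0,T]}\|u\|_{H^s}\lesssim\|u_0\|_{H^s}+(LT^{p+9/4})^{s-1}\lesssim(1+\|u_0\|_{H^s})\,e^{CT^\theta}.
$$

The required size of $T$ does not depend on $\|u_0\|_{H^s}$. This proves Theorem B. ∎
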